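\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pv}{\operatorname{p.v.}}
\numberwithin{equation}{section}

\title[A short construction of odd-frequency points]{A short construction of odd-frequency \\ free boundary points in the Signorini problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'andez-Real recently proved that a solution of the Signorini problem in $\R^3$ can have a free boundary point of frequency $3$. We give a short proof of this theorem, based on Brouwer's fixed point theorem and one explicit barrier. It uses no monotonicity formula and no classification of blow-ups. With other exponents, the same proof produces every odd frequency $\kappa\geq3$.
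\end{abstract}

\maketitle

\section{Introduction}

The Signorini, or thin obstacle, problem originates in the study of frictionless contact in elasticity \cite{Sig59}, and it is the local form of the obstacle problem for the half-Laplacian \cite{Sil07,CS07}. Accounts of the theory can be found in \cite{PSU12,Fer22}. This note concerns the existence of one type of free boundary point.

\subsection{The Signorini problem}
We write $X=(x,y)\in\R^2\times\R$ and identify $x=(x_1,x_2)$ with $(x,0)$. Let $B_r^+:=B_r\cap\{y>0\}$ and $B_r':=B_r\cap\{y=0\}$. A \emph{solution} in $B_1$ is a function $u$, even in $y$ and of class $C^1$ in $B_1^+\cup B_1'$, such that
\begin{equation}\label{eq:signorini}
 \Delta u=0\quad\text{in }B_1^+,\qquad
 u\geq0,\quad \partial_yu\leq0,\quad u\,\partial_yu=0\quad\text{on }B_1'.
\end{equation}
Its \emph{contact set} is $\Lambda(u):=\{x\in B_1':u(x,0)=0\}$. Its \emph{free boundary} $\Gamma(u)$ is the boundary of $\Lambda(u)$ relative to $B_1'$.

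\subsection{The free boundary}
The \emph{frequency} of $u$ at the origin is the limit $N(0^+,u)$, as $r\downarrow0$, of
\[
 N(r,u):=\frac{r\int_{B_r}|\nabla u|^2}{\int_{\partial B_r}u^2}.
\]
Outside a set of lower dimension, the frequency of a free boundary point is $2m-\frac12$, $2m$ or $2m+1$ for an integer $m\geq1$ \cite{ACS08,FS18}. The first two families are realized by homogeneous solutions of two variables. Homogeneous solutions of odd degree, however, vanish on all of $\{y=0\}$, so they provide no example for the third. Uniqueness of blow-ups and rates of convergence at odd frequencies were established in \cite{FRS20,SY23,CV25}, while it remained unknown whether such points can lie on the free boundary; see \cite{GP09} and \cite[Question~Q2]{FR21}.

Fern\'andez-Real \cite{Fer26} settled this question with an example of frequency $3$. He considers a two-parameter family of boundary data and selects the parameters by two successive threshold arguments. To control the selected solution, he proves by compactness that it stays near a fixed cubic at every scale. This relies on Almgren's monotonicity formula, the monotone moments of \cite{FRS20}, and the classification of cubic solutions. A further ingredient is the stability of nondegenerate contact points.

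\subsection{Main result}
We reprove \cite[Theorem~1.1]{Fer26} without these tools, and obtain an explicit rate of convergence along the way.

\begin{theorem}\label{thm:main}
There is a solution $u$ of \eqref{eq:signorini} with $0\in\Gamma(u)$ and $N(0^+,u)=3$. Moreover, there are $A,C>0$ such that
\begin{equation}\label{eq:rate}
 \Big|u(X)-A\Big(\frac{|y|^3}{3}-x_1^2|y|\Big)\Big|\leq C|X|^{9/2}\qquad\text{in }B_1.
\end{equation}
In particular, $r^{-3}u(rX)\to A\big(|y|^3/3-x_1^2|y|\big)$ locally uniformly in $\R^3$ as $r\downarrow0$.
\end{theorem}

The only fact from the theory of the Signorini problem that we use is the interior regularity of weak solutions, stated in Section~\ref{sec:prelim}. The proof is not specific to the number $3$, and it also gives the following statement, which is not contained in \cite{Fer26}.

\begin{theorem}\label{thm:odd}
For every odd $\kappa\geq3$ there is a solution $u$ of \eqref{eq:signorini} with $0\in\Gamma(u)$ and $N(0^+,u)=\kappa$. For some $A>0$, it satisfies $u=-\frac A\kappa\operatorname{Im}\big((x_1+i|y|)^\kappa\big)+O(|X|^{\kappa+3/2})$.
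\end{theorem}

Adding dummy variables gives the same frequencies in all higher dimensions.

\subsection{Idea of the proof}
Consider the harmonic polynomials
\begin{equation}\label{eq:PQ}
 P:=\frac{y^3}{3}-x_1^2y,\qquad Q:=\tfrac15\operatorname{Im}\big((x_2+iy)^5\big).
\end{equation}
They vanish on $\{y=0\}$, where $\partial_yP=-x_1^2$ and $\partial_yQ=x_2^4$. We look for a solution of the form
\[
 u=AP+Q+(\widehat f-yT_f).
\]
Here $f\geq0$ is the trace of $u$, $\widehat f$ is its Poisson integral, and $yT_f$ is the Taylor polynomial of degree four of $\widehat f$ at the origin. If $f\leq|x|^{9/2}$, then the term in parentheses is $O(|X|^{9/2})$, which gives \eqref{eq:rate}.

For each polynomial $q$ put in the place of $T_f$, an obstacle problem determines $f$. We would like $q=T_f$, but $T_f$ is not even defined unless $f$ decays at the origin. We therefore solve $q=T_{\min\{f,b\}}$ instead, where $b\leq|x|^{9/2}$ is a barrier. This equation has a solution by Brouwer's theorem. One comparison then shows that $f\leq b$, so the truncation has no effect. The comparison works because $b$ is a narrow ridge along the line $\{x_1=0\}$. Near that line its half-Laplacian is large and positive, and elsewhere the term $Ax_1^2$ dominates. Finally, if $f$ vanished near the origin, the term $Q$ would force $\partial_yu>0$ on the same line.

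Several ideas are borrowed. From \cite{Fer26} we take the plan of perturbing $P$ by a quintic while adjusting terms of lower order, and the final contradiction on $\{x_1=0\}$ through a sign condition in a cone. Solutions that differ from a polynomial by a decaying harmonic function are studied in \cite{FY25,Kit26}. Subtracting Taylor terms from the Poisson kernel is classical; see \cite{FiS75,MS03}, where this is done at infinity. Prescribing a tangent cone by a fixed point argument, with finitely many modes left free, is in the spirit of \cite{CHS84}. Truncation at a barrier is a standard device of the method of sub- and supersolutions.

\subsection{Use of AI}
This note, including its proofs, was produced by an AI system. No step relies on machine computation.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up the obstacle problem and estimates the Poisson kernel. The barrier is built in Section~\ref{sec:barrier} and the polynomial $q$ is chosen in Section~\ref{sec:parameters}. Section~\ref{sec:fb} completes the proofs of both theorems.

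\section{Preliminaries}\label{sec:prelim}

For $X\in\R^3$ and $z\in\R^2$, set
\[
 K(X,z):=\frac1{2\pi|X-z|^3},\qquad
 \widehat f(X):=y\int_{\R^2}K(X,z)f(z)\dd z\quad(y>0).
\]
Thus $yK$ is the Poisson kernel of the upper half-space. It is harmonic in $X\neq z$, and its integral in $z$ equals $1$ when $y>0$.

\subsection{Solutions}
Let $\cH$ be the space of functions in $H^{1/2}(\R^2)$ that vanish a.e.\ outside $B_1'$, and let
\[
 \cE(f,g):=\frac12\iint_{\R^2\times\R^2}\big(f(x)-f(z)\big)\big(g(x)-g(z)\big)K(x,z)\dd x\dd z
\]
be the bilinear form of the half-Laplacian. Keeping only the pairs with one point outside $B_1'$ gives $\cE(f,f)\geq c\|f\|_{L^2}^2$ on $\cH$, with $c>0$. So $\cE$ is a Hilbert scalar product on $\cH$. We recall (see, e.g., \cite{CS07}) that for $f\in\cH$ the function $\widehat f$ belongs to $H^1(B_1^+)$, has trace $f$, and satisfies $\int_{\{y>0\}}\nabla\widehat f\cdot\nabla\zeta=\cE(f,\zeta(\cdot,0))$ for all $\zeta\in H^1(\{y>0\})$ with bounded support.

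Let $p$ be a harmonic polynomial vanishing on $\{y=0\}$. The functional $\frac12\cE(f,f)-\int_{B_1'}f\,\partial_yp$ has a unique minimizer $f=f[p]$ among the nonnegative elements of $\cH$. It is characterized by
\begin{equation}\label{eq:VI}
 \cE(f,g-f)\geq\int_{B_1'}(g-f)\,\partial_yp\dd x\qquad\text{for all }g\in\cH,\ g\geq0.
\end{equation}
Testing the inequalities for $p$ and $\tilde p$ with each other's solution and adding them, we get
\begin{equation}\label{eq:continuity}
 c\,\|f[p]-f[\tilde p]\|_{L^2}\leq\|\partial_y(p-\tilde p)\|_{L^2(B_1')}.
\end{equation}

Put $u:=p+\widehat f$ in $B_1^+$. If $\zeta\in H^1(B_1^+)$ vanishes near $\partial B_1$ and $u+\zeta\geq0$ on $B_1'$, then \eqref{eq:VI} gives
\[
 \int_{B_1^+}\nabla u\cdot\nabla\zeta=\cE(f,\zeta(\cdot,0))-\int_{B_1'}\zeta\,\partial_yp\dd x\geq0.
\]
A function in $H^1(B_1^+)$ with nonnegative trace on $B_1'$ and with this property is a \emph{weak solution}. By the regularity theorem of \cite{AC04} (see also \cite[Chapter~9]{PSU12}), every weak solution is locally $C^{1,1/2}$ in $B_1^+\cup B_1'$, satisfies \eqref{eq:signorini}, and obeys
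\begin{equation}\label{eq:regularity}
 \|u\|_{C^{1,1/2}(\overline{B_{1/2}^+})}\leq C\|u\|_{L^2(B_1^+)}.
\end{equation}
Hence the even extension of $p+\widehat f$ is a solution in $B_1$, with trace $f$.

\subsection{Taylor polynomials}
For $z\neq0$, let $K_j(X,z)$ be the term of degree $j$ in the Taylor series of $K(\cdot,z)$ at $X=0$. Its coefficients are smooth and $(-3-j)$-homogeneous in $z$. Each $yK_j$ is harmonic in $X$, because $yK$ is. By scaling and Taylor's theorem,
\begin{equation}\label{eq:taylor}
 |K_j(X,z)|\leq C_j\frac{|X|^j}{|z|^{3+j}},\qquad
 \Big|K(X,z)-\sum_{j=0}^dK_j(X,z)\Big|\leq C_d\frac{|X|^{d+1}}{|z|^{4+d}},
\end{equation}
where the second bound holds for $|z|\geq2|X|$.

Call a measurable function $h$ on $\R^2$ \emph{admissible} if $0\leq h(z)\leq|z|^{9/2}$ and $h=0$ outside $B_1'$. For such $h$, define
\[
 T_h(X):=\sum_{j=0}^3\int_{B_1'}K_j(X,z)h(z)\dd z.
\]
The integrals converge, since $|z|^{-6}h(z)\leq|z|^{-3/2}$. The polynomial $T_h$ lies in the finite-dimensional space
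\[
 \cP:=\{q\text{ polynomial on }\R^3:\ \deg q\leq3,\ \Delta(yq)=0\}.
\]

\begin{lemma}\label{lem:kernel}
There are absolute constants $C_\circ$ and $C$ such that, if $h$ is admissible and $r:=|X|>0$, then
\begin{equation}\label{eq:far}
 \Big|T_h(X)-\int_{\{|z-X|\geq r/2\}}K(X,z)h(z)\dd z\Big|\leq C_\circ r^{7/2},
\end{equation}
and, when $y>0$,
\begin{equation}\label{eq:decay}
 |\widehat h(X)-yT_h(X)|\leq Cr^{9/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $|z|\geq2r$, then $|z-X|\geq r/2$, and we use the second bound in \eqref{eq:taylor} with $d=3$. If $|z|<2r$, then $|K_0|,\dots,|K_3|$ are at most $Cr^3|z|^{-6}$, and so is $K$ on $\{|z-X|\geq r/2\}$. The left-hand side of \eqref{eq:far} is therefore at most
\[
 Cr^4\int_{\{|z|\geq2r\}}|z|^{-5/2}\dd z+Cr^3\int_{\{|z|<2r\}}|z|^{-3/2}\dd z=C_\circ r^{7/2}.
\]
For \eqref{eq:decay}, multiply \eqref{eq:far} by $y\leq r$. The remaining region $\{|z-X|<r/2\}$ contributes at most $(3r/2)^{9/2}$ to $\widehat h(X)$, since $yK$ has integral $1$.
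\end{proof}

\section{The barrier}\label{sec:barrier}

For $M\geq0$, let
\[
 b_M(x):=|x|^{9/2}\Big(1-M\frac{x_1^2}{|x|^2}\Big)_+^3,\qquad b_M(0):=0.
\]
This function is even, $\frac92$-homogeneous and of class $C^2(\R^2)$, and $0\leq b_M\leq|x|^{9/2}$. The local part of its half-Laplacian,
\[
 I_M(x):=\pv\int_{\{|z-x|<|x|/2\}}\big(b_M(x)-b_M(z)\big)K(x,z)\dd z,
\]
is thus even, $\frac72$-homogeneous, and continuous in $\R^2\setminus\{0\}$. We write $e_2:=(0,1)\in\R^2$.

\begin{lemma}\label{lem:barrier}
There are $M,A>0$ such that:
\begin{enumerate}
\item[(i)] $I_M(x)+Ax_1^2\geq(C_\circ+1)|x|^{7/2}$ for $0<|x|\leq1$;
\item[(ii)] $K_4(e_2,z)>0$ whenever $b_M(z)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K(te_2,\pm e_2)=\frac1{2\pi}(1\mp t)^{-3}$ for $|t|<1$, we have $K_4(e_2,\pm e_2)=\frac{15}{2\pi}>0$. By continuity and homogeneity, $K_4(e_2,\cdot)$ is positive in the cone $\{b_M>0\}=\{Mz_1^2<|z|^2\}$ for all large $M$. This gives (ii).

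Next, $b_M(e_2)=1$ for every $M$, so
\[
 I_M(e_2)=I_0(e_2)+\int_{\{|z-e_2|<1/2\}}\big(|z|^{9/2}-b_M(z)\big)K(e_2,z)\dd z.
\]
As $M\uparrow\infty$, the integrand is nonnegative and increases a.e.\ to $|z|^{9/2}K(e_2,z)$, which is not integrable near $e_2$. Hence $I_M(e_2)\to+\infty$. Fix $M$ so large that (ii) holds and $I_M(\pm e_2)>C_\circ+1$.

On the unit circle, $I_M>C_\circ+1$ in a neighbourhood of $\pm e_2$. Outside that neighbourhood, $I_M$ is bounded and $x_1^2$ has a positive lower bound. So (i) holds on the unit circle for $A$ large. For $x=r\theta$ with $|\theta|=1$ and $0<r\leq1$, it follows that
\[
 I_M(x)+Ax_1^2\geq r^{7/2}\big(I_M(\theta)+A\theta_1^2\big)\geq(C_\circ+1)r^{7/2}.\qedhere
\]
\end{proof}

We fix these $M$ and $A$, and write $b:=b_M$ and $I:=I_M$.

\section{The choice of the parameters}\label{sec:parameters}

With $P$ and $Q$ as in \eqref{eq:PQ}, define for $q\in\cP$
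\[
 p_q:=AP+Q-yq,\qquad f_q:=f[p_q],\qquad h_q:=\min\{f_q,b\}.
\]
The function $h_q$ is admissible for every $q$, and
\begin{equation}\label{eq:normal}
 \partial_yp_q(x,0)=-Ax_1^2+x_2^4-q(x,0).
\end{equation}

\begin{lemma}\label{lem:fixed}
There is $q\in\cP$ with $q=T_{h_q}$.
\end{lemma}

\begin{proof}
Each coefficient of $T_{h_q}$ is the integral of $h_q$ over $B_1'$ against a fixed function bounded by $C|z|^{-6}$. The part of this integral over $B_\rho'$ is at most $C\rho^{1/2}$ in absolute value, for all $q$ and all $\rho\leq1$. The part over $B_1'\setminus B_\rho'$ is continuous in $q$, by \eqref{eq:continuity} and the inequality $|h_q-h_{\tilde q}|\leq|f_q-f_{\tilde q}|$. Thus $q\mapsto T_{h_q}$ is a continuous map from $\cP$ into a closed ball of $\cP$, and Brouwer's theorem gives a fixed point.
\end{proof}

\begin{proposition}\label{prop:below}
If $q=T_{h_q}$, then $f_q\leq b$ a.e.
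\end{proposition}

\begin{proof}
We drop the subscript $q$ and set $w:=f-h=(f-b)_+$. The goal is $w=0$.

\smallskip\noindent\emph{Step 1: a pointwise inequality.}
For $x\in B_1'$ with $r:=|x|>0$, let
\[
 J(x):=\pv\int_{\R^2}\big(b(x)-h(z)\big)K(x,z)\dd z.
\]
This is well defined in $(-\infty,+\infty]$, because $b\in C^2$, $h\leq b$, and $h$ is bounded. It is the half-Laplacian of $h$ at the points where $h=b$. We use $h(z)\leq b(z)$ in $\{|z-x|<r/2\}$, and $b(x)\geq0$ in the complement. Then \eqref{eq:far}, the identity $T_h=q$ and Lemma~\ref{lem:barrier}(i) give
\begin{align*}
 J(x)&\geq I(x)-\int_{\{|z-x|\geq r/2\}}K(x,z)h(z)\dd z\\
 &\geq I(x)-q(x,0)-C_\circ r^{7/2}
 \geq r^{7/2}-Ax_1^2-q(x,0).
\end{align*}
Since $r^{7/2}\geq x_2^4$, we conclude from \eqref{eq:normal} that
\begin{equation}\label{eq:super}
 J\geq\partial_yp\qquad\text{in }B_1'\setminus\{0\}.
\end{equation}

\smallskip\noindent\emph{Step 2: comparison.}
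Take a nonnegative $\tilde b\in C_c^2(\R^2)$ equal to $b$ in $B_1'$. Then $w=(f-\tilde b)_+$ and $h=f-w$ belong to $\cH$, and $v:=\tilde b-h=(\tilde b-f)_+$ belongs to $H^{1/2}(\R^2)$. As $\tilde b\in C_c^2$ and $vw=0$, we have
\begin{align*}
 \cE(\tilde b,w)&=\int_{B_1'}w(x)\,\pv\int_{\R^2}\big(\tilde b(x)-\tilde b(z)\big)K(x,z)\dd z\dd x,\\
 \cE(v,w)&=-\int_{B_1'}w(x)\int_{\R^2}v(z)K(x,z)\dd z\dd x.
\end{align*}
Subtracting gives $\cE(h,w)=\int_{B_1'}wJ$. Now \eqref{eq:VI} with $g=h$, followed by \eqref{eq:super}, yields
\[
 \cE(f,w)\leq\int_{B_1'}w\,\partial_yp\dd x\leq\int_{B_1'}wJ\dd x=\cE(h,w).
\]
Hence $\cE(w,w)\leq0$, and $w=0$.
\end{proof}

\section{The origin is a free boundary point}\label{sec:fb}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q$ from Lemma~\ref{lem:fixed} and let $f:=f_q$. Let $u$ be the even extension of $p_q+\widehat f$, which is a solution by Section~\ref{sec:prelim}. Proposition~\ref{prop:below} says that $f=h_q$. So $f$ is admissible, $q=T_f$, and
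\begin{equation}\label{eq:u}
 u=AP+Q+\widehat f-yT_f\qquad\text{in }B_1^+.
\end{equation}
Now \eqref{eq:rate} follows from \eqref{eq:decay}, and in particular $u(0)=0$. The solutions $u_r:=r^{-3}u(r\,\cdot)$ converge to $AP$ uniformly in $B_2^+$. By \eqref{eq:regularity}, they also converge in $C^1(\overline{B_1^+})$. Therefore $N(r,u)=N(1,u_r)\to3$, the degree of $P$.

Suppose that $0\notin\Gamma(u)$. Then $f=0$ in $B_\rho'$ for some $\rho>0$, and $\widehat f/y=\int K(\cdot,z)f(z)\dd z$ extends smoothly to $B_\rho$. We differentiate \eqref{eq:u} at the point $te_2$, with $0<t<\rho/2$, and use \eqref{eq:taylor} with $d=4$:
\begin{align*}
 \partial_yu(te_2)&=t^4+\int_{B_1'\setminus B_\rho'}\Big(K(te_2,z)-\sum_{j=0}^3K_j(te_2,z)\Big)f(z)\dd z\\
 &=t^4\Big(1+\int_{B_1'\setminus B_\rho'}K_4(e_2,z)f(z)\dd z\Big)+O(t^5).
\end{align*}
The last integral is nonnegative, by $0\leq f\leq b$ and Lemma~\ref{lem:barrier}(ii). Thus $\partial_yu(te_2)>0$ for small $t>0$, which \eqref{eq:signorini} forbids. So $0\in\Gamma(u)$.
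\end{proof}

The function $K_4(e_2,z)$ equals $\frac{15}{16\pi}|z|^{-11}(z_1^4-12z_1^2z_2^2+8z_2^4)$. We did not need this formula, but it identifies the last step with that of \cite[Section~5]{Fer26}, where the same quartic appears.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Take
\[
 P:=-\tfrac1\kappa\operatorname{Im}\big((x_1+iy)^\kappa\big),\qquad
 Q:=\tfrac1{\kappa+2}\operatorname{Im}\big((x_2+iy)^{\kappa+2}\big),
\]
so that $\partial_yP=-x_1^{\kappa-1}$ and $\partial_yQ=x_2^{\kappa+1}$ on $\{y=0\}$. Use polynomials of degree at most $\kappa$ in the definitions of $T_h$ and $\cP$. Replace the exponents $\frac92$ and $\frac72$ by $\kappa+\frac32$ and $\kappa+\frac12$, and $K_4$ by $K_{\kappa+1}$. We check each place where the exponents enter.

In Lemma~\ref{lem:kernel}, the two integrands become $r^{\kappa+1}|z|^{-5/2}$ and $r^\kappa|z|^{-3/2}$, and both integrals are multiples of $r^{\kappa+1/2}$. In Lemma~\ref{lem:fixed}, the integrands are still bounded by $C|z|^{-3/2}$. In Lemma~\ref{lem:barrier}, since $\kappa+1$ is even, $K_{\kappa+1}(e_2,\pm e_2)=\frac1{2\pi}\binom{\kappa+3}{2}>0$. The function $x_1^{\kappa-1}$, which replaces $x_1^2$, is positive on the unit circle except at $\pm e_2$, and $r^{\kappa-1}\geq r^{\kappa+1/2}$ for $r\leq1$. In Proposition~\ref{prop:below} we use $x_2^{\kappa+1}\leq r^{\kappa+1/2}$.

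We obtain a solution $u=AP+O(|X|^{\kappa+3/2})$, whose frequency at the origin is $\kappa$ by the same rescaling argument. If its trace vanished near the origin, we would have $\partial_yu(te_2)\geq t^{\kappa+1}-Ct^{\kappa+2}>0$ for small $t>0$, against \eqref{eq:signorini}.
\end{proof}

\begin{thebibliography}{CHS84}

\bibitem[AC04]{AC04}
I. Athanasopoulos, L. A. Caffarelli, \emph{Optimal regularity of lower-dimensional obstacle problems}, Zap. Nauchn. Sem. POMI \textbf{310} (2004), 49--66.

\bibitem[ACS08]{ACS08}
I. Athanasopoulos, L. A. Caffarelli, S. Salsa, \emph{The structure of the free boundary for lower dimensional obstacle problems}, Amer. J. Math. \textbf{130} (2008), 485--498.

\bibitem[CHS84]{CHS84}
L. A. Caffarelli, R. Hardt, L. Simon, \emph{Minimal surfaces with isolated singularities}, Manuscripta Math. \textbf{48} (1984), 1--18.

\bibitem[CS07]{CS07}
L. A. Caffarelli, L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

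\bibitem[CV25]{CV25}
M. Carducci, B. Velichkov, \emph{An epiperimetric inequality for odd frequencies in the thin obstacle problem}, J. Funct. Anal. \textbf{289} (2025), 111115.

\bibitem[Fer22]{Fer22}
X. Fern\'andez-Real, \emph{The thin obstacle problem: a survey}, Publ. Mat. \textbf{66} (2022), 3--55.

\bibitem[Fer26]{Fer26}
X. Fern\'andez-Real, \emph{Existence of odd-frequency free boundary points in the Signorini problem}, preprint arXiv:2611.34456 (2026).

\bibitem[FR21]{FR21}
X. Fern\'andez-Real, X. Ros-Oton, \emph{Free boundary regularity for almost every solution to the Signorini problem}, Arch. Ration. Mech. Anal. \textbf{240} (2021), 419--466.

\bibitem[FY25]{FY25}
X. Fern\'andez-Real, H. Yu, \emph{Global solutions to the thin obstacle problem with superquadratic growth}, Math. Ann., to appear; arXiv:2504.21492.

\bibitem[FRS20]{FRS20}
A. Figalli, X. Ros-Oton, J. Serra, \emph{Generic regularity of free boundaries for the obstacle problem}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{132} (2020), 181--292.

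\bibitem[FiS75]{FiS75}
M. Finkelstein, S. Scheinberg, \emph{Kernels for solving problems of Dirichlet type in a half-plane}, Advances in Math. \textbf{18} (1975), 108--113.

\bibitem[FS18]{FS18}
M. Focardi, E. Spadaro, \emph{On the measure and the structure of the free boundary of the lower dimensional obstacle problem}, Arch. Ration. Mech. Anal. \textbf{230} (2018), 125--184.

\bibitem[GP09]{GP09}
N. Garofalo, A. Petrosyan, \emph{Some new monotonicity formulas and the singular set in the lower dimensional obstacle problem}, Invent. Math. \textbf{177} (2009), 415--461.

\bibitem[Kit26]{Kit26}
S. Kitano, \emph{Ellipsoidal positivity sets for fractional obstacle problems with quadratic forcing}, preprint arXiv:2609.00703 (2026).

\bibitem[MS03]{MS03}
Y. Mizuta, T. Shimomura, \emph{Growth properties for modified Poisson integrals in a half space}, Pacific J. Math. \textbf{212} (2003), 333--346.

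\bibitem[PSU12]{PSU12}
A. Petrosyan, H. Shahgholian, N. Uraltseva, \emph{Regularity of Free Boundaries in Obstacle-Type Problems}, Graduate Studies in Mathematics, vol.~136, American Mathematical Society, Providence, RI, 2012.

\bibitem[SY23]{SY23}
O. Savin, H. Yu, \emph{Contact points with integer frequencies in the thin obstacle problem}, Comm. Pure Appl. Math. \textbf{76} (2023), 4048--4074.

\bibitem[Sig59]{Sig59}
A. Signorini, \emph{Questioni di elasticit\`a non linearizzata e semilinearizzata}, Rend. Mat. e Appl. \textbf{18} (1959), 95--139.

\bibitem[Sil07]{Sil07}
L. Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. \textbf{60} (2007), 67--112.

\end{thebibliography}
\end{document}
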